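\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\amb}{{\R^N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{\textbf{The Laugesen--Pritsker Conjecture in All Dimensions and Connections with Bodies of Constant Width}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A power of the farthest distance function of a compact set $E\subset\amb$, $N\geq 3$, is the Newtonian potential of a unit measure $\sigma_E$. We prove that $\sigma_E(E)\leq 2^{1-N}$, with equality only for balls. This settles the conjecture of Laugesen and Pritsker in higher dimensions; the planar case is due to Gardiner and Netuka. The proof rests on a monotonicity formula that compares $\sigma_E$ with the solution of an isodiametric problem inside each sublevel set of the farthest distance function.
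\end{abstract}

\section{\textmd{Introduction: The Farthest Distance Function and Its Measure}}

Let $E\subset\amb$ be a compact set with at least two points, and let
\begin{displaymath}
d_E(z):=\max_{y\in E}|z-y|,\quad z\in\amb,
\end{displaymath}
be its farthest distance function. When $N=2$, there is a unique positive unit measure $\sigma_E$ such that
\begin{equation}\label{eq:logrep}
\log d_E(z)=\int\log|z-t|\,d\sigma_E(t).
\end{equation}
This representation arose from inequalities for products of polynomials. Boyd \cite{boyd} used it for finite sets. Pritsker \cite{pritsker} established it in general, and deduced the sharp constant in the reverse inequality for the sup norm of a product on $E$.

Laugesen and Pritsker \cite{lp} asked how much of the mass of $\sigma_E$ can lie on $E$ itself. They conjectured that
\begin{equation}\label{eq:plane}
\sigma_E(E)\leq\frac12,
\end{equation}
a value attained by the disk and by other sets of constant width. Gardiner and Netuka \cite{gn} proved \eqref{eq:plane} for all compact sets in the plane.

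For $N\geq3$, the place of $\log d_E$ is taken by $d_E^{2-N}$. Pritsker, Saff and Wise \cite{psw} showed that $d_E^{\alpha-N}$ is the Riesz potential of a positive unit measure for every $0<\alpha\leq2$, and derived reverse triangle inequalities from this fact. We write $\sigma_E$ for the measure in the Newtonian case $\alpha=2$. Its geometric properties were studied by Wise \cite{wise} and by Kawohl, Nitsch and Sweers \cite{kns}. The higher dimensional form of the Laugesen--Pritsker conjecture states that
\begin{equation}\label{eq:conj}
\sigma_E(E)\leq 2^{1-N},
\end{equation}
which is the value for a ball. Inequality \eqref{eq:conj} was verified in \cite{kns} for two classes: centrally symmetric sets and bodies of constant width. To our knowledge, the general case has remained open for every $N\geq3$.

There is a basic difference between \eqref{eq:plane} and \eqref{eq:conj}. For a body of constant width, $\sigma_E(E)$ is a normalized surface area. In the plane, the perimeter is linear in the support function, and all such bodies give the same value. For $N\geq3$ they do not, and \eqref{eq:conj} contains Kubota's theorem \cite{kubota} that the ball has the largest surface area among convex bodies of given diameter. For a general set, the diameter is replaced by the length $d_E$, which varies along the boundary.

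We prove \eqref{eq:conj} for all compact sets and all $N\geq3$, and we show that only balls give equality. Starting from the representation in \cite{psw}, we decompose $\sigma_E$ along the level sets of $d_E$, so that only one length $r$ is present at a time. Inside $\{d_E\leq r\}$ we take a convex body of diameter at most $r$ with the largest possible surface area. The Lagrange multipliers of this problem show that its normalized value grows with $r$ at least as fast as the mass of $\sigma_E$ on $E\cap\{d_E\leq r\}$.

Two of the tools have a history in other problems. Multipliers that are measures on the sphere, compared by testing against support functions, belong to the duality theory described by Kutateladze and Rubinov \cite{kr}. The variation of the surface area of an intersection of congruent balls with their radius was used by Drach and Tatarko \cite{dt} for the reverse isoperimetric problem.

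Section 2 states the main inequality (Theorem \ref{thm:main}) and the monotonicity formula behind it (Theorem \ref{thm:mono}). Section 3 gives consequences for convex bodies, bodies of constant width and polytopes. The proofs are collected in Section 4.

\section{\textmd{The Sharp Bound and a Monotonicity Formula}}

We put $n:=N-1$ throughout. The unit sphere of $\amb$ is denoted by $\Sph$, and its area by $\omega$. We write $B(c,t)$ for a closed ball, $\co E$ for the convex hull of $E$, and $\Hm^k$ for Hausdorff measure. The following is the case $\alpha=2$ of \cite[Theorem 2.2]{psw}.

\begin{thm}[Pritsker, Saff and Wise]\label{thm:rep}
Let $E\subset\amb$, $N\geq3$, be a compact set with at least two points. There is a unique positive unit Borel measure $\sigma_E$ such that
\begin{displaymath}
d_E^{2-N}(z)=\int|z-t|^{2-N}\,d\sigma_E(t),\quad z\in\amb.
\end{displaymath}
\end{thm}

Taking the Laplacian here, or in \eqref{eq:logrep} when $N=2$, we obtain
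\begin{equation}\label{eq:weak}
\omega\int\phi\,d\sigma_E=-\int d_E^{-n}\,\nabla d_E\cdot\nabla\phi\,dz
\end{equation}
for every compactly supported Lipschitz function $\phi$. Since $d_E=d_{\co E}$, we also have $\sigma_E=\sigma_{\co E}$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $E\subset\amb$, $N\geq3$, be a compact set with at least two points. Then
\begin{displaymath}
\sigma_E(E)\leq\sigma_E(\co E)\leq2^{1-N}.
\end{displaymath}
Moreover, $\sigma_E(\co E)=2^{1-N}$ if and only if $\co E$ is a ball, and $\sigma_E(E)=2^{1-N}$ if and only if $E$ is a ball.
\end{thm}

Let $R:=\min d_E$ be the circumradius of $E$ and let $D:=\diam E$, so that $R<D$. For $r\geq R$, consider the convex set
\begin{displaymath}
K_r:=\{z: d_E(z)\leq r\}=\bigcap_{y\in E}B(y,r).
\end{displaymath}
The set $K_R$ is a single point, while $K_D\supset\co E$. Let $S(Q)$ be the surface area of a compact convex set $Q$, with both sides counted if $Q$ lies in a hyperplane. Define
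\begin{equation}\label{eq:F}
F(r):=\max\{S(Q): Q\subset K_r\text{ is compact and convex},\ \diam Q\leq r\}.
\end{equation}

\begin{thm}\label{thm:mono}
Let $E\subset\amb$, $N\geq2$, be a compact set with at least two points. The function
\begin{displaymath}
\Phi(r):=\frac{F(r)}{\omega r^{N-1}}-\sigma_E(K_r\cap\co E)
\end{displaymath}
is nondecreasing on $[R,\infty)$, and $\Phi(R)=0$. In particular,
\begin{equation}\label{eq:atD}
\sigma_E(\co E)\leq\frac{F(D)}{\omega D^{N-1}}.
\end{equation}
\end{thm}

Kubota's inequality \cite{kubota}, see also \cite[Chapter 7]{schneider}, states that
\begin{equation}\label{eq:kubota}
S(Q)\leq\omega\left(\frac{\diam Q}{2}\right)^{N-1}
\end{equation}
for every compact convex set $Q$. For $N\geq3$, equality holds only for balls. Thus \eqref{eq:atD} implies \eqref{eq:conj}, and for $N=2$ it recovers \eqref{eq:plane}.

\begin{ex}[Unit ball $B$ in $\amb$]\label{ex:ball}
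Here $d_B(z)=1+|z|$, and \eqref{eq:weak} gives
\begin{displaymath}
\sigma_B(B(0,t))=\left(\frac{t}{1+t}\right)^{N-1},\quad t\geq0.
\end{displaymath}
Hence $\sigma_B(B)=2^{1-N}$, and the radial measure $\sigma_B$ has a positive density. We also have $K_r=B(0,r-1)$ and $F(r)=\omega\min(r-1,r/2)^{N-1}$, so that $\Phi$ vanishes identically.
\end{ex}

\section{\textmd{Connections to Bodies of Constant Width}}

When $E$ is a convex body, its mass $\sigma_E(E)$ is the flux of $\omega^{-1}d_E^{-n}\nabla d_E$ through $\partial E$, compare \cite{gn,kns}. Theorem \ref{thm:main} then becomes a purely geometric inequality.

\begin{prop}\label{prop:flux}
Let $E\subset\amb$, $N\geq3$, be a compact convex set with nonempty interior, and let $\nu$ be its outer unit normal. For $\Hm^{N-1}$-almost every $z\in\partial E$ there is a unique farthest point $y(z)\in E$, and
\begin{equation}\label{eq:flux}
\omega\,\sigma_E(E)=\int_{\partial E}\frac{(z-y(z))\cdot\nu(z)}{|z-y(z)|^N}\,d\Hm^{N-1}(z)\leq2^{1-N}\omega.
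\end{equation}
The inequality is strict unless $E$ is a ball.
\end{prop}

If $W$ has constant width $D$, then $z-y(z)=D\nu(z)$, and \eqref{eq:flux} reduces to the known formula
\begin{equation}\label{eq:cw}
\sigma_W(W)=\frac{S(W)}{\omega D^{N-1}}.
\end{equation}
It is classical that every compact set lies in a body of constant width with the same diameter. Theorem \ref{thm:mono} shows that such a completion can be made without loss of mass.

\begin{cor}\label{cor:completion}
Every compact set $E\subset\amb$, $N\geq3$, of diameter $D>0$ is contained in a body $W$ of constant width $D$ such that $\sigma_E(\co E)\leq\sigma_W(W)$.
\end{cor}

For polytopes, the flux is a sum of solid angles.

\begin{cor}\label{cor:polytope}
Let $P\subset\amb$, $N\geq3$, be a convex polytope with nonempty interior and vertices $v_1,\ldots,v_m$. Let $\theta_k$ be the solid angle at $v_k$ subtended by the set $\{z\in\partial P: d_P(z)=|z-v_k|\}$. Then
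\begin{displaymath}
\sum_{k=1}^m\theta_k<2^{1-N}\omega,
\end{displaymath}
and no smaller constant works for all polytopes.
\end{cor}

For $N=3$ the bound is $\pi$. As an illustration, each vertex of a regular tetrahedron is the farthest point for the opposite face, and the sum equals $4\arccos(23/27)\approx2.205$.

\section{\textmd{Proofs}}

Replacing $E$ by $\co E$, we assume that $E$ is convex until the last paragraph of the proof of Theorem \ref{thm:main}. We write $d:=d_E$ and $\sigma:=\sigma_E$, and denote the interior of $E$ by $G$, which may be empty. Both $d(z)$ and $d^2(z)-|z|^2$ are convex. At every point of differentiability, $\nabla d(z)=(z-y)/d(z)$ with $y$ the farthest point, so that $|\nabla d|=1$ almost everywhere.

The support function of a compact convex set $Q$ is $h_Q(u):=\max_{z\in Q}z\cdot u$. Integration with respect to area on $\Sph$ is written $du$, and $|\mu|$ is the total mass of a positive measure $\mu$. We use the following facts from convex geometry. Unless another source is named, they are in \cite[Chapters 4, 5 and 7]{schneider}.

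\begin{itemize}
\item[(A)] The surface area $S$ is continuous and increasing. It is strictly increasing among sets with $S>0$. The function $S^{1/n}$ is concave under Minkowski combinations. Also, $S(Q\cup Q')+S(Q\cap Q')=S(Q)+S(Q')$ whenever $Q\cup Q'$ is convex.

\item[(B)] Let $C$ be an intersection of balls of radius $r$ with more than one point. Put $h:=h_C$ and $C^*:=\{d_C\leq r\}$. Then $C$ is a strictly convex body, and $h(u)+h_{C^*}(-u)=r$ on $\Sph$, see \cite{maehara}. Thus $h(u)$ and $r|u|-h(u)$ are both convex. It follows that the point $x(u):=\nabla h(u)\in\partial C$ with outer normal $u$ is a Lipschitz function on $\Sph$. Its differential $A(u)$ is, where it exists, a symmetric operator on $u^\perp$ with $0\leq A(u)\leq rI$.

\item[(C)] In the setting of (B), let $s_j(u)$ be the $j$th elementary symmetric function of the eigenvalues of $A(u)$, divided by $\binom nj$, with $s_0=1$. These are the densities of the area measures of $C$. For a Borel set $X\subset\partial C$, the integrals
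\begin{displaymath}
\int_{x^{-1}(X)}s_n\,du\qquad\text{and}\qquad n\int_{x^{-1}(X)}s_{n-1}\,du
\end{displaymath}
equal $\Hm^n(X)$ and the mean curvature measure of $X$, respectively. For every compact convex set $Q$,
\begin{equation}\label{eq:firstvar}
\frac{d}{dt}\Big|_{t=0+}S\big((1-t)C+tQ\big)=n\int_\Sph(h_Q-h)\,s_{n-1}\,du.
\end{equation}

\item[(D)] The singular boundary points of a convex body, that is, those with more than one outer unit normal, form a countably $(n-1)$-rectifiable set, see \cite{alberti}.
\end{itemize}

Our first lemma disposes of the boundary of $E$.

\begin{lem}\label{lem:boundary}
For $\Hm^n$-almost every $z\in\partial E$, the farthest point of $E$ from $z$ is unique. Furthermore, $\sigma$ has no atoms and $\sigma(\partial E)=0$.
\end{lem}

\begin{proof}
Let $M:=\partial E$ if $G\neq\emptyset$, and let $M$ be a hyperplane containing $E$ otherwise. By Rademacher's theorem, at almost every $z\in\partial E$ the surface $M$ has a tangent plane and $d|_M$ is differentiable. This plane supports $E$; let $\nu$ be its outer unit normal. If $y$ is a farthest point from $z$, then $d(\cdot)-|\cdot-y|$ has a minimum at $z$. Hence the tangential part of the unit vector $(z-y)/d(z)$ is the gradient of $d|_M$. Its component along $\nu$ is nonnegative, so $y$ is uniquely determined.

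The field $V:=d^{-n}\nabla d$ is bounded. Apply \eqref{eq:weak} to a cutoff function that equals $1$ on $B(z,t)$ and vanishes outside $B(z,2t)$. Since a constant vector may be subtracted from $V$, we get
\begin{displaymath}
\sigma(B(z,t))\leq c_N\,t^n\operatorname*{ess\,osc}_{B(z,2t)}V.
\end{displaymath}
Thus $t^{-n}\sigma(B(z,t))$ is uniformly bounded, and it tends to zero as $t\to0$ if $z$ has a unique farthest point. The first property shows that $\sigma$ vanishes on $\Hm^n$-null sets. Since $\Hm^n(\partial E)<\infty$, the second property and the density theorem \cite[Theorem 6.9]{mattila} give $\sigma(\partial E)=0$.
\end{proof}

We turn to the extremal problem \eqref{eq:F}. Its constraints can be written as $\rho(Q)\leq r$, where
\begin{displaymath}
\rho(Q):=\max\Big(\diam Q,\ \max_Qd\Big)=\max_{u\in\Sph}\max\big(h_Q(u)+h_Q(-u),\ h_Q(u)+h_E(-u)\big).
\end{displaymath}

\begin{lem}\label{lem:optimal}
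The functions $F(r)$ and $S(K_r)$ are nondecreasing and locally Lipschitz on $(R,\infty)$, and tend to $0$ as $r\to R$. For $r>R$ the maximum in \eqref{eq:F} is attained, and every maximizer $C$ satisfies
\begin{equation}\label{eq:complete}
C=K_r\cap C^*,\qquad E\subset C^*,\qquad C\cap E=K_r\cap E,\qquad\rho(C)=r,
\end{equation}
where $C^*=\{d_C\leq r\}$.
\end{lem}

\begin{proof}
Maximizers exist by the Blaschke selection theorem. The functional $\rho$ is convex under Minkowski combinations, and $d$ is convex. By (A), the nondecreasing functions $F^{1/n}$ and $S(K_r)^{1/n}$ are therefore concave, and so locally Lipschitz. Also $F(r)\leq S(K_r)\to S(K_R)=0$ as $r\to R$.

For $r>R$ the set $K_r$ has interior points, so $S(C)>0$. Clearly $C\subset K_r\cap C^*$. If there were a point $z\in(K_r\cap C^*)\setminus C$, then $\co(C\cup\{z\})$ would be admissible and have larger surface area. Hence $C=K_r\cap C^*$. In particular $\max(d,d_C)=r$ on $\partial C$, so $\rho(C)=r$. Finally, $C\subset K_r$ is equivalent to $E\subset C^*$, and this gives $C\cap E=K_r\cap E$.
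\end{proof}

In the next three lemmas we fix $r>R$ at which $F$ is differentiable, together with a maximizer $C$. By \eqref{eq:complete}, $C$ is an intersection of balls of radius $r$, and we use the notation of (B) and (C). The constraints are active on the compact sets
\begin{displaymath}
\Omega:=\{u\in\Sph: h(u)+h(-u)=r\},\qquad\Lambda:=\{u\in\Sph: h(u)+h_E(-u)=r\}.
\end{displaymath}
Since $\diam C\leq r$, we have
\begin{equation}\label{eq:pair}
x(u)-x(-u)=ru\ \text{ on }\Omega,\qquad A(u)+A(-u)=rI\ \text{ a.e. on }\Omega.
\end{equation}
The second identity follows by differentiating the first at density points of $\Omega$.

\begin{lem}\label{lem:multipliers}
There are an even positive measure $\lambda$ on $\Omega$ and a positive measure $\kappa$ on $\Lambda$ such that
\begin{equation}\label{eq:Fprime}
F'(r)=\tfrac12|\lambda|+|\kappa|,
\end{equation}
and such that $\mu:=\lambda+\kappa$ has the following properties. For every Borel set $X\subset\partial C$,
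\begin{equation}\label{eq:dom}
n\int_{x^{-1}(X)}s_{n-1}\,du\leq\mu(x^{-1}(X)).
\end{equation}
For every compact convex set $Q\supset C$,
\begin{equation}\label{eq:upper}
S(Q)\leq S(C)\left(1+\frac{1}{nS(C)}\int(h_Q-h)\,d\mu\right)^n.
\end{equation}
\end{lem}

\begin{proof}
Let $Q$ be a nonempty compact convex set. Put $g:=h_Q-h$ and $C_t:=(1-t)C+tQ$. By compactness of $\Sph$, we have $\rho(C_t)=r+tp(g)+o(t)$ as $t\to0+$, where
\begin{displaymath}
p(g):=\max_{(\pi_1,\pi_2)}\left(\int_\Omega\big(g(u)+g(-u)\big)\,d\pi_1(u)+\int_\Lambda g\,d\pi_2\right).
\end{displaymath}
The maximum is over pairs of positive measures on $\Omega$ and $\Lambda$ with $|\pi_1|+|\pi_2|=1$. Now $S(C_t)\leq F(\rho(C_t))$, with equality at $t=0$. Hence \eqref{eq:firstvar} gives
\begin{displaymath}
n\int g\,s_{n-1}\,du\leq F'(r)\,p(g).
\end{displaymath}
The functions $g$ form a convex set, the pairs $(\pi_1,\pi_2)$ form a weak$^*$ compact convex set, and $F'(r)\geq0$. By the minimax theorem \cite{fan}, one pair $(\pi_1,\pi_2)$ may be used in the last inequality for all $g$ at once. Let $\check\pi_1$ be the image of $\pi_1$ under $u\mapsto-u$, and set $\lambda:=F'(r)(\pi_1+\check\pi_1)$ and $\kappa:=F'(r)\pi_2$. Then \eqref{eq:Fprime} holds, and
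\begin{equation}\label{eq:order}
n\int(h_Q-h)\,s_{n-1}\,du\leq\int(h_Q-h)\,d\mu\quad\text{for all }Q.
\end{equation}
The concave function $t\mapsto S(C_t)^{1/n}$ lies below its tangent at $t=0$. Evaluating at $t=1$ and using \eqref{eq:firstvar} and \eqref{eq:order}, we obtain \eqref{eq:upper}.

Next, let $\psi\geq0$ be continuous on $C$, and let $Q$ be the convex hull of the balls $B(z,t\psi(z))$, $z\in C$. Then $h_Q(u)=\max_{z\in C}(z\cdot u+t\psi(z))$ on $\Sph$. As $C$ is strictly convex, $(h_Q-h)/t$ converges boundedly to $\psi\circ x$ when $t\to0+$. Thus \eqref{eq:order} yields $n\int(\psi\circ x)\,s_{n-1}\,du\leq\int(\psi\circ x)\,d\mu$ for all such $\psi$, which is \eqref{eq:dom}.
\end{proof}

We now single out the directions whose support points are not interior to $E$. Define the closed set $T$ and the number $\delta(r)$ by
\begin{equation}\label{eq:delta}
T:=\{u\in\Sph: x(u)\notin G\},\qquad\delta(r):=\tfrac12|\lambda|+\kappa(T)-\frac nr\int_Ts_n\,du.
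\end{equation}
Let $\lambda'$, $\kappa'$ and $\mu'$ be the densities of the absolutely continuous parts of $\lambda$, $\kappa$ and $\mu$. The next lemma is the central estimate.

\begin{lem}\label{lem:key}
We have $\Omega\subset T$ and $\delta(r)\geq0$.
\end{lem}

\begin{proof}
If $u\in\Omega$ and $x(u)\in G$, then \eqref{eq:pair} gives $d(x(-u))>r$, contrary to $C\subset K_r$. Hence $\Omega\subset T$.

Let $\Sigma$ be the set of singular points of $\partial C$. By (C) and (D), $s_n=0$ a.e. on $x^{-1}(\Sigma)$. Every Borel set $Y\subset\Sph\setminus x^{-1}(\Sigma)$ satisfies $Y=x^{-1}(x(Y))$, so \eqref{eq:dom} gives $n\int_Ys_{n-1}\,du\leq\mu(Y)$. Therefore $ns_{n-1}\leq\mu'$ a.e. on $\{s_n>0\}$. The arithmetic--geometric mean inequality gives $s_1\geq s_n^{1/n}$ and $s_{n-1}\geq s_n^{(n-1)/n}$. Thus
\begin{equation}\label{eq:chain}
ns_n\leq ns_1s_{n-1}\leq s_1\mu'\quad\text{a.e. on }\{s_n>0\},
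\end{equation}
and consequently $ns_n\leq s_1\mu'$ a.e. on $\Sph$.

The density $\lambda'$ is even and vanishes off $\Omega$. By \eqref{eq:pair}, $s_1(u)+s_1(-u)=r$ a.e. on $\Omega$, so that $\int s_1\lambda'\,du=\frac r2\int\lambda'\,du$. Since also $s_1\leq r$, we conclude that
\begin{equation}\label{eq:sum}
\frac nr\int_Ts_n\,du\leq\frac1r\int_Ts_1(\lambda'+\kappa')\,du\leq\frac12\int\lambda'\,du+\int_T\kappa'\,du\leq\frac12|\lambda|+\kappa(T).
\end{equation}
\end{proof}

The last lemma is needed only for the case of equality.

\begin{lem}\label{lem:rigid}
Suppose that $N\geq3$ and $\delta(r)=0$. On each component of the open set $U:=\{u\in\Sph: x(u)\notin E\}$ we have $x(u)=c+tu$, with constants $c\in\amb$ and $t\in\{r/2,r\}$. A component with $t=r/2$ is contained in $\Omega$.
\end{lem}

\begin{proof}
Equality holds throughout \eqref{eq:sum}. Hence $\mu$ is absolutely continuous on $T$, and
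\begin{equation}\label{eq:equal}
ns_n=s_1\mu'\quad\text{and}\quad(r-s_1)\kappa'=0\quad\text{a.e. on }T.
\end{equation}

\emph{Step 1: directions where $A$ is invertible.} For almost every $u\in T$ with $s_n(u)>0$, equality holds in \eqref{eq:chain}. This forces $A(u)=tI$ and $\mu'(u)=nt^{n-1}$ for some $t\in(0,r]$. Suppose that $t<r$. Then $\kappa'(u)=0$ and $\lambda'(u)=nt^{n-1}>0$. Apart from a null set of such $u$, it follows that $\pm u\in\Omega\subset T$ and $A(-u)=(r-t)I$. The same reasoning at $-u$ gives $\lambda'(-u)=n(r-t)^{n-1}$. Since $\lambda'$ is even and $n\geq2$, we get $t=r/2$. Thus, a.e. on $T\cap\{s_n>0\}$,
\begin{equation}\label{eq:two}
\text{either}\quad A(u)=rI,\qquad\text{or}\quad A(u)=\tfrac r2I\ \text{ and }\ u\in\Omega.
\end{equation}

\emph{Step 2: the set $Y$ of $u\in T$ where $A(u)$ exists and has rank $n-1$ is null.} The map $x$ is constant on the unit vectors of the normal cone of $C$ at $x(u)$. Hence $A(u)$ annihilates the projection of this cone to $u^\perp$, and for $u\in Y$ the cone has dimension at most two. Let $Y'$ consist of those $u\in Y$ for which the cone is two-dimensional and $u$ lies on one of its two edges. Then $x$ maps $Y'$ into the countably $(n-1)$-rectifiable set $\Sigma$ of singular points, and each fiber has at most two elements. The coarea formula \cite[3.2.22]{federer} gives
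\begin{displaymath}
\int_{Y'}J_{n-1}x\,du=\int_\Sigma\Hm^1\big(Y'\cap x^{-1}(z)\big)\,d\Hm^{n-1}(z)=0.
\end{displaymath}
The Jacobian $J_{n-1}x$ is positive on $Y$, so $Y'$ is null.

Let $u\in Y\setminus Y'$, and let $v\in\Sph$ satisfy $x(v)=x(u)$. We claim that $A(v)\neq0$ if it exists. As $u$ is in the relative interior of the normal cone, we can write $u=\alpha v+v'$ with $\alpha>0$ and $v'$ in that cone. The function $h_0(w):=h(w)-x(u)\cdot w$ is nonnegative and sublinear on $\amb$, and it vanishes on the cone. If $A(v)=0$, then
\begin{displaymath}
0\leq h_0(u+w)\leq h_0(\alpha v+w)=o(|w|^2)\quad\text{as }w\to0.
\end{displaymath}
This gives $A(u)=0$, which is impossible because $n-1\geq1$. The claim follows.

Now take a compact set $Y_0\subset Y\setminus Y'$ and put $X:=x(Y_0)$, so that $x^{-1}(X)\subset T$. Each $v\in x^{-1}(X)$ either belongs to $Y_0$ or is a normal at a singular point. Hence $s_n=0$ a.e. on $x^{-1}(X)$, while $s_1>0$ a.e. there by the claim. By \eqref{eq:equal} and absolute continuity, $\mu(x^{-1}(X))=0$. Then \eqref{eq:dom} gives $\int_{Y_0}s_{n-1}\,du=0$. As $s_{n-1}>0$ on $Y$, the set $Y_0$ is null, and so is $Y$.

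\emph{Step 3: $A$ is invertible a.e. on $U$.} By Steps 1 and 2, $s_{n-1}\leq(2/r)s_n$ a.e. on $T$. According to (C), the mean curvature measure of $C$ is at most $(2n/r)\Hm^n$ on the relatively open set $\partial C\setminus E$. Write this set locally as the graph of a Lipschitz convex function $\zeta$. For a smooth convex graph, the density of the mean curvature measure in the base variables is
\begin{displaymath}
\Delta\zeta-\frac{\nabla^2\zeta(\nabla\zeta,\nabla\zeta)}{1+|\nabla\zeta|^2}\geq\frac{\Delta\zeta}{1+|\nabla\zeta|^2}.
\end{displaymath}
Approximate $C$ by smooth convex bodies and use the weak continuity of curvature measures. We find that the distribution $\Delta\zeta$ is a locally bounded function. By convexity, so is $\nabla^2\zeta$. Thus the outer normal $\nu$ is locally Lipschitz on $\partial C\setminus E$. Since $\nu(x(u))=u$ on $U$, the operator $A(u)$ is invertible wherever it exists in $U$.

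\emph{Step 4: conclusion.} By \eqref{eq:two}, the coordinates of $x$ satisfy $dx_i=t\,du_i$ on $U$, $i=1,\ldots,N$, for a function $t$ with values in $\{r/2,r\}$. Taking exterior derivatives in the sense of distributions, we get $dt\wedge du_i=0$ for all $i$. The forms $du_i$ span the cotangent spaces of $\Sph$, which have dimension $n\geq2$. Hence $dt=0$, so that $t$ and $x(u)-tu$ are constant on each component. If $t=r/2$, then almost all of the component lies in the closed set $\Omega$, and therefore all of it does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
For every $r>R$ at which $F$ is differentiable, choose $C$, $\lambda$ and $\kappa$ as above. Put $\gamma(r):=\Hm^n(G\cap\partial K_r)$. The sets $C$ and $K_r$ agree in $G$ by \eqref{eq:complete}, so $\int_Ts_n\,du=F(r)-\gamma(r)$. Combining this with \eqref{eq:Fprime} and \eqref{eq:delta}, we have
\begin{equation}\label{eq:kappa}
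\kappa(\Sph\setminus T)=F'(r)-\frac nrF(r)+\frac nr\gamma(r)-\delta(r).
\end{equation}
We will bound $\sigma$ in terms of the left hand side by perturbing $d$.

Fix $R<a<b$ and let $G_{a,b}:=G\cap\{a<d<b\}$. Take a smooth function $\phi$ with compact support in $G_{a,b}$ and $0\leq\phi\leq1$. For small $\eps>0$ and $a<r<b$, define
\begin{displaymath}
d_\eps:=d-\eps\phi,\qquad L_{r,\eps}:=\{d_\eps\leq r\}=\{d^2-(r+\eps\phi)^2\leq0\}.
\end{displaymath}
Since $d^2(z)-|z|^2$ is convex, the function $d^2-(r+\eps\phi)^2$ is convex for all such $r$ once $\eps$ is small. Thus $L_{r,\eps}$ is a convex body with boundary $\{d_\eps=r\}$, and
\begin{equation}\label{eq:between}
K_r\subset L_{r,\eps}\subset K_{r+\eps}.
\end{equation}

We claim that, whenever $F'(r)$ exists,
\begin{equation}\label{eq:q}
q_\phi(r):=\limsup_{k\to\infty}k\big(S(L_{r,1/k})-S(K_r)\big)\leq\kappa(\Sph\setminus T).
\end{equation}
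Let $Q_\eps:=L_{r,\eps}\cap C^*$. We have $L_{r,\eps}\setminus K_r\subset\supp\phi\subset E\subset C^*$. Hence $Q_\eps\cup K_r=L_{r,\eps}$, while $Q_\eps\cap K_r=C$ by \eqref{eq:complete}. It follows from (A) that
\begin{displaymath}
S(L_{r,\eps})-S(K_r)=S(Q_\eps)-S(C).
\end{displaymath}
If $u\in T$ and $z\in K_r\cap\supp\phi$, then $z\in C\cap G$. In particular $z\neq x(u)$, and so $z\cdot u<h(u)$. By compactness, this strict inequality persists for all $u\in T$ and $z\in K_{r+\eps}\cap\supp\phi$ when $\eps$ is small. The latter set contains $Q_\eps\setminus C$, and therefore $h_{Q_\eps}=h$ on $T$. On $\Sph\setminus T$ we have $\mu=\kappa$, because $\Omega\subset T$. For $u\in\Lambda$, the inclusion $Q_\eps\subset K_{r+\eps}$ gives
\begin{displaymath}
h_{Q_\eps}(u)\leq r+\eps-h_E(-u)=h(u)+\eps.
\end{displaymath}
Thus $\int(h_{Q_\eps}-h)\,d\mu\leq\eps\,\kappa(\Sph\setminus T)$ for small $\eps$, and \eqref{eq:upper} implies \eqref{eq:q}.

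For small $\eps$ we also have $\{a<d_\eps<b\}=\{a<d<b\}$. The coarea formula, applied to $d_\eps$ and to $d$, gives
\begin{displaymath}
\int_{\{a<d<b\}}\big(d_\eps^{-n}|\nabla d_\eps|-d^{-n}\big)\,dz=\int_a^br^{-n}\big(S(L_{r,\eps})-S(K_r)\big)\,dr.
\end{displaymath}
Divide by $\eps=1/k$ and let $k\to\infty$. The left hand side tends to
\begin{displaymath}
\int\big(n\,d^{-n-1}\phi-d^{-n}\nabla d\cdot\nabla\phi\big)\,dz=n\int d^{-n-1}\phi\,dz+\omega\int\phi\,d\sigma,
\end{displaymath}
where we used \eqref{eq:weak}. The difference quotients on the right are uniformly bounded, by \eqref{eq:between} and Lemma \ref{lem:optimal}. Hence Fatou's lemma yields
\begin{displaymath}
n\int d^{-n-1}\phi\,dz+\omega\int\phi\,d\sigma\leq\int_a^br^{-n}q_\phi(r)\,dr.
\end{displaymath}

Let $\phi_j$ increase to the characteristic function of $G_{a,b}$, and put $q:=\sup_jq_{\phi_j}$. By the coarea formula, the first term on the left tends to $\int_a^bnr^{-n-1}\gamma(r)\,dr$. Introducing the measurable function
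\begin{displaymath}
e(r):=F'(r)-\frac nrF(r)+\frac nr\gamma(r)-q(r),
\end{displaymath}
we arrive at
\begin{equation}\label{eq:final}
\omega\,\sigma(G_{a,b})+\int_a^br^{-n}e(r)\,dr\leq\frac{F(b)}{b^n}-\frac{F(a)}{a^n}.
\end{equation}
By \eqref{eq:kappa}, \eqref{eq:q} and Lemma \ref{lem:key},
\begin{equation}\label{eq:e}
e(r)\geq\delta(r)\geq0\quad\text{for a.e. }r\in(a,b).
\end{equation}

Since $F$ is continuous, \eqref{eq:final} shows that $\sigma(G\cap\{d=r\})=0$ for every $r>R$. By Lemma \ref{lem:boundary}, $\sigma$ also vanishes on $\partial E$ and on the point $K_R$. Thus \eqref{eq:final} gives $\Phi(a)\leq\Phi(b)$, and $\Phi(a)\to0=\Phi(R)$ as $a\to R$. Inequality \eqref{eq:atD} is the statement $\Phi(D)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality follows from \eqref{eq:atD} and \eqref{eq:kubota}, and balls give equality by Example \ref{ex:ball}. Suppose now that $E$ is convex, that $\sigma(E)=2^{-n}$, and that $E$ is not a ball. We derive a contradiction.

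Equality in \eqref{eq:atD} and \eqref{eq:kubota} gives $F(D)=\omega(D/2)^n$ and $\Phi(D)=0$. Hence $\Phi$ vanishes on $[R,D]$. By \eqref{eq:final} and \eqref{eq:e}, $\delta(r)=0$ for a.e. $r\in(R,D)$.

Let $w(u):=h_E(u)+h_E(-u)$ be the width function of $E$. It is Lipschitz on $\Sph$, with maximum $D$. Let $Z$ be the set where its spherical gradient exists and is zero. By the coarea formula,
\begin{equation}\label{eq:sard}
\Hm^{n-1}(Z\cap\{w=r\})=0
\end{equation}
for a.e. $r$. Choose $r_j\in(R,D)$ tending to $D$, such that $F'(r_j)$ exists, $\delta(r_j)=0$, and \eqref{eq:sard} holds for $r=r_j$.

After passing to a subsequence, the corresponding maximizers $C_j$ converge to a convex subset of $K_D$ with diameter at most $D$ and surface area $F(D)$. By the equality case of \eqref{eq:kubota}, the limit is a ball $B(c_0,D/2)$. Its inclusion in $K_D$ means that $E\subset B(c_0,D/2)$. As $E$ is convex and differs from this ball, there is a closed spherical cap $H\subset\Sph$ of positive radius such that $c_0+Du/2\notin E$ for $u\in H$. The support points $x_j(u)$ of $C_j$ converge uniformly to $c_0+Du/2$, so $x_j(H)$ is disjoint from $E$ for large $j$. Lemma \ref{lem:rigid} then gives $x_j(u)=c_j+t_ju$ on $H$, with $t_j\in\{r_j/2,r_j\}$. Since $t_j\to D/2$, we must have $t_j=r_j/2$ for large $j$. Fix such an index $j$ and drop it from the notation.

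Let $O$ be the interior in $\Sph$ of the closed symmetric set
\begin{displaymath}
\{u\in\Sph: x(u)=c+ru/2\ \text{ and }\ x(-u)=c-ru/2\}.
\end{displaymath}
By Lemma \ref{lem:rigid} and \eqref{eq:pair}, $O$ contains the interior of $H$. The inclusion $C\subset K_r$ gives
\begin{equation}\label{eq:widths}
w(v)\leq2r-h(v)-h(-v),\quad v\in\Sph.
\end{equation}
Hence $w\leq r<D$ on $\overline O$, and $\overline O\neq\Sph$. Thus $\partial O$ separates two nonempty open subsets of $\Sph$, and so $\Hm^{n-1}(\partial O)>0$.

Let $u\in\partial O$. If $x(u)\notin E$, then the component of $U$ containing $u$ meets $O$ in a nonempty open set. On this component we then have $x(v)=c+rv/2$. By Lemma \ref{lem:rigid} and \eqref{eq:pair}, the component lies in $O$, which is impossible as $u\notin O$. Hence $x(u)\in E$, and likewise $x(-u)\in E$. The two points $x(\pm u)$ thus belong to both $E$ and $C$, and their difference is $ru$. Using \eqref{eq:widths}, we obtain
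\begin{displaymath}
r\,u\cdot v\leq w(v)\leq2r-r\,u\cdot v,\quad v\in\Sph.
\end{displaymath}
Equivalently, $|w(v)-r|\leq r|v-u|^2/2$. This shows that $\partial O\subset Z\cap\{w=r\}$, which contradicts \eqref{eq:sard}.

Finally, let $E$ be an arbitrary compact set. We have shown that $\sigma_E(\co E)=2^{1-N}$ only if $\co E$ is a ball $B$. If also $\sigma_E(E)=2^{1-N}$, then $\sigma_B(B\setminus E)=0$. Since $\sigma_B$ has a positive density and $E$ is closed, it follows that $E=B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
Assume that $0\in G$, and let $\|\cdot\|$ be the gauge of $E$. Choose a farthest point $y(z)$ as a Borel function of $z\in\amb$, and put $V(z):=(z-y(z))/|z-y(z)|^N$. Then $V=d^{-n}\nabla d$ almost everywhere. For $\phi_t(z):=\min(1,(1-\|z\|)_+/t)$, $0<t<1$, formula \eqref{eq:weak} and the coarea formula give
\begin{displaymath}
\omega\int\phi_t\,d\sigma=\frac1t\int_{1-t}^1s^n\int_{\partial E}V(sz)\cdot\nu(z)\,d\Hm^n(z)\,ds.
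\end{displaymath}
By Lemma \ref{lem:boundary}, the bounded field $V$ is continuous at $\Hm^n$-almost every point of $\partial E$, and $\sigma(G)=\sigma(E)$. Letting $t\to0$, we obtain the identity in \eqref{eq:flux}. The inequality and its case of equality come from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:completion}]
We may assume that $E$ is convex. Let $W$ be a maximizer in \eqref{eq:F} for $r=D$. Since $E\subset K_D$, \eqref{eq:complete} gives $E\subset W$. Then $W^*\subset K_D$, and so $W=K_D\cap W^*=W^*$. By (B), $W$ has constant width $D$. The result follows from \eqref{eq:atD} and \eqref{eq:cw}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polytope}]
On the part of $\partial P$ where $y(z)=v_k$, the integrand in \eqref{eq:flux} is the element of solid angle seen from $v_k$. Hence $\sum_k\theta_k=\omega\,\sigma_P(P)<2^{1-N}\omega$. If polytopes $P_j$ converge to the unit ball $B$, then $d_{P_j}\to d_B$ uniformly, and so $\sigma_{P_j}\to\sigma_B$ in the weak$^*$ sense. Therefore $\liminf_j\sigma_{P_j}(P_j)\geq\sigma_B(\{|z|<t\})$ for every $t<1$. The right hand side tends to $2^{1-N}$ as $t\to1$.
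\end{proof}

\begin{thebibliography}{99}

\bibitem{alberti}
G.~Alberti,
\newblock On the structure of singular sets of convex functions,
\newblock Calc. Var. Partial Differential Equations 2 (1994), 17--27.

\bibitem{boyd}
D.~W.~Boyd,
\newblock Sharp inequalities for the product of polynomials,
\newblock Bull. London Math. Soc. 26 (1994), 449--454.

\bibitem{dt}
K.~Drach and K.~Tatarko,
\newblock Reverse isoperimetric problems under curvature constraints,
\newblock arXiv:2303.02294.

\bibitem{fan}
K.~Fan,
\newblock Minimax theorems,
\newblock Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42--47.

\bibitem{federer}
H.~Federer,
\newblock Geometric Measure Theory,
\newblock Springer-Verlag, New York, 1969.

\bibitem{gn}
S.~J.~Gardiner and I.~Netuka,
\newblock Potential theory of the farthest-point distance function,
\newblock J. Anal. Math. 101 (2007), 163--177.

\bibitem{kns}
B.~Kawohl, C.~Nitsch and G.~Sweers,
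\newblock More on the potential for the farthest-point distance function,
\newblock Potential Anal. 42 (2015), 699--716.

\bibitem{kubota}
T.~Kubota,
\newblock \"Uber konvex-geschlossene Mannigfaltigkeiten im $n$-dimensionalen Raume,
\newblock Sci. Rep. T\^ohoku Univ. 14 (1925), 85--99.

\bibitem{kr}
S.~S.~Kutateladze and A.~M.~Rubinov,
\newblock Minkowski duality and its applications,
\newblock Russian Math. Surveys 27 (1972), no.~3, 137--191.

\bibitem{lp}
R.~S.~Laugesen and I.~E.~Pritsker,
\newblock Potential theory of the farthest-point distance function,
\newblock Canad. Math. Bull. 46 (2003), 373--387.

\bibitem{maehara}
H.~Maehara,
\newblock Convex bodies forming pairs of constant width,
\newblock J. Geom. 22 (1984), 101--107.

\bibitem{mattila}
P.~Mattila,
\newblock Geometry of Sets and Measures in Euclidean Spaces,
\newblock Cambridge University Press, Cambridge, 1995.

\bibitem{pritsker}
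I.~E.~Pritsker,
\newblock Products of polynomials in uniform norms,
\newblock Trans. Amer. Math. Soc. 353 (2001), 3971--3993.

\bibitem{psw}
I.~E.~Pritsker, E.~B.~Saff and W.~Wise,
\newblock Reverse triangle inequalities for Riesz potentials and connections with polarization,
\newblock J. Math. Anal. Appl. 410 (2014), 868--881.

\bibitem{schneider}
R.~Schneider,
\newblock Convex Bodies: The Brunn--Minkowski Theory,
\newblock 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{wise}
W.~Wise,
\newblock Potential theory and geometry of the farthest distance function,
\newblock Potential Anal. 39 (2013), 341--353.

\end{thebibliography}
\end{document}
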